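\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Surfaces with flat centroaffine metric: an elementary proof that
the characteristic 3-web is hexagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An elementary proof is given of Ferapontov's theorem that the
characteristic 3-web of a surface with flat centroaffine metric is
hexagonal. Each direction of the web contains a vector $X$ such that
$$
C(X,U,V)=\la X,U\ra \la X,V\ra-\la U,V\ra ,
$$
where $C$ is the cubic form. The symmetry of $C$ makes each of the three
vectors orthogonal to the difference of the other two, and the symmetry of
$\nabla C$ makes them gradients. The argument covers hyperbolic and convex
surfaces, and extends to metrics of any constant curvature.

\bigskip

Keywords: centroaffine metric, hexagonal 3-web, associativity equations.

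\bigskip

Mathematics Subject Classification: 53A15, 53A60.
\end{abstract}

\section{Introduction}

A hypersurface transversal to its position vector carries two basic tensors
invariant under linear transformations, the centroaffine metric and the
cubic form. Ferapontov \cite{Fer04} observed that if the metric is flat,
then the cubic form has a potential $f$ which solves the associativity
(WDVV) equations \cite{Dub96}. For surfaces there is only one equation,
$$
f_{xxx}f_{yyy}-f_{xxy}f_{xyy}=1 ,
$$
and its characteristics form a 3-web. The theorem of \cite{Fer04} (Theorem 1
there) says that this web is hexagonal.

We know of three approaches to this result. The proof in \cite{Fer04} rests
on a formula for the connection form of the web, obtained by a direct
calculation which is not reproduced there. The earlier approach of
Ferapontov and Mokhov \cite{FM} (see also \cite[sect.~5]{Fer04})
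diagonalizes a $3\times 3$ Lax pair, takes its eigenvalues as new unknowns,
and finds three conservation laws vanishing along the characteristics. The
most conceptual proof is due to Agafonov \cite{Ag}. He works on a semisimple
Frobenius 3-manifold, invokes Dubrovin's theorem on canonical coordinates,
and identifies the resulting web with the characteristic one by elimination
in the equations for idempotents.

The proof given here stays on the surface. It rescales a tangent vector to
obtain one identity, which is then used twice: once with two arguments
interchanged, and once differentiated. It needs no web curvature, Lax pair
or Frobenius manifold, and there is no semisimplicity to verify. Given the
equation for $f$ and the web, the only existence theorem used is the
Poincar\'e lemma.

To keep the text self-contained, sect.~2 and 3 derive the structure
equations and the reduction to WDVV in all dimensions; this material is
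known \cite{Fer04}. The proof of the theorem occupies sect.~4, and is
followed by a remark on the ideas it shares with earlier work. Sect.~5
treats metrics of constant curvature. All considerations are local, and all
objects are smooth.

\section{The centroaffine structure equations}

Let ${\bf r}(u^1,\dots,u^n)$ be a hypersurface in $\mathbb{R}^{n+1}$ such
that ${\bf r}$ and its derivatives ${\bf r}_1,\dots,{\bf r}_n$ form a basis.
The coefficient of ${\bf r}$ in the expansion of ${\bf r}_{ij}$ is the
centroaffine metric $g_{ij}$. We assume it to be nondegenerate, and also
write it as $M$ or $\la\ ,\ \ra$. If $\nabla$ is its Levi-Civita connection,
then
\begin{equation}
\nabla_j\nabla_i\,{\bf r}=h^s_{ij}\,{\bf r}_s+g_{ij}\,{\bf r}
\label{frame}
\end{equation}
for some tensor $h^s_{ij}=h^s_{ji}$. The cubic form is
$C_{ijk}=h^s_{ij}g_{sk}$, and the Chebyshev covector is
$T=\frac1n h^s_{is}\,du^i$. One more differentiation gives
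$$
\nabla_k\nabla_j\nabla_i\,{\bf r}=
(\nabla_kh^s_{ij}+h^m_{ij}h^s_{mk}+g_{ij}\delta^s_k)\,{\bf r}_s
+C_{ijk}\,{\bf r}.
$$
System (\ref{frame}) is compatible exactly when this agrees with the Ricci
identity
$(\nabla_k\nabla_j-\nabla_j\nabla_k)\nabla_i\,{\bf r}=-R^s_{ijk}{\bf r}_s$.
The ${\bf r}$-component says that $C$ is totally symmetric. In the
tangential component, lower the index $s$ to $l$ and separate the parts
symmetric and skew in $i,l$. They are
\begin{gather}
\nabla_kC_{ijl}=\nabla_jC_{ikl}, \label{codazzi}\\
g^{ms}(C_{ijm}C_{kls}-C_{ikm}C_{jls})+g_{ij}g_{kl}-g_{ik}g_{jl}
+g_{ls}R^s_{ijk}=0. \label{gauss}
\end{gather}
Equation (\ref{codazzi}) means that $\nabla C$ is totally symmetric as well.

\section{Flat metrics and the associativity equations}

Suppose that the metric is flat, and take coordinates in which the $g_{ij}$
are constant. By the Poincar\'e lemma, the symmetry of $C$ and $\nabla C$ is
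equivalent to $C_{ijk}=f_{ijk}$ for some function $f$. Put
$$
F=\tfrac16(u^0)^3+\tfrac12u^0g_{ij}u^iu^j+f ,
$$
and let $G^{\alpha\beta}$ be the inverse of the constant matrix
$F_{0\alpha\beta}={\rm diag}(1,g_{ij})$, with Greek indices running from $0$
to $n$. The associativity equations for $F$ are
$$
F_{\alpha\beta\mu}G^{\mu\nu}F_{\nu\gamma\delta}=
F_{\alpha\gamma\mu}G^{\mu\nu}F_{\nu\beta\delta}.
$$
They hold identically if one of $\alpha,\beta,\gamma,\delta$ is zero, and
the remaining ones are precisely (\ref{gauss}) with $R=0$. Conversely, any
solution $f$ makes (\ref{frame}) compatible. Integrating (\ref{frame}) with
a basis as the initial value of $({\bf r},{\bf r}_1,\dots,{\bf r}_n)$ gives
a hypersurface with metric $g_{ij}$ and cubic form $d^3f$, unique up to
$GL(n+1)$.

For $n=2$ we write the metric as $M=2\,dx\,dy$. The coordinates $x,y$ are
real on a hyperbolic surface. On a convex one, with $M=\pm(ds^2+dt^2)$, we
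take $x=(s+it)/\sqrt2$ and $y=\pm(s-it)/\sqrt2$. With the abbreviations
$$
p=f_{xxx},\qquad a=f_{xxy},\qquad b=f_{xyy},\qquad q=f_{yyy},
$$
the only independent component of (\ref{gauss}), namely $i=j=1$, $k=l=2$,
reads
\begin{equation}
pq-ab=1. \label{ass}
\end{equation}

\section{The characteristic 3-web}

In these coordinates $T=a\,dx+b\,dy$. Following \cite{Fer04}, we call a
direction characteristic if it is orthogonal to a zero direction of
$$
C-2TM=p\,dx^3-a\,dx^2dy-b\,dx\,dy^2+q\,dy^3 .
$$
Passing to the orthogonal direction changes the sign of $dy$. Hence
$X=\xi\partial_x+\eta\partial_y$ is characteristic if and only if
$p\xi^3+a\xi^2\eta-b\xi\eta^2-q\eta^3=0$, that is,
\begin{equation}
\xi^2\,(p\xi+a\eta)=\eta^2\,(b\xi+q\eta). \label{char}
\end{equation}
Where there are three distinct characteristic directions, their integral
curves form the {\it characteristic 3-web}. A 3-web is {\it hexagonal} if,
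near each point, it consists of three families of parallel lines in suitable
coordinates.

\begin{theorem}[Ferapontov]
If the centroaffine metric of a surface is flat, then its characteristic
3-web is hexagonal.
\end{theorem}

\centerline{\bf Proof:}

\medskip

{\it 1. Normalization.} Let $X$ be a nonvanishing characteristic vector
field. By (\ref{char}),
\begin{equation}
(p\xi+a\eta,\ b\xi+q\eta)=\mu\,(\eta^2,\ \xi^2) \label{mu}
\end{equation}
for a smooth function $\mu$, and $\mu\ne0$ because $pq-ab\ne0$. After
replacing $X$ by $\mu X$ we have\footnote{The factor $\mu$ is real on convex
surfaces too. Indeed, (\ref{mu}) says that
$C(X,\cdot,\cdot)=\mu\la X,\cdot\ra^2+\nu M$ for some $\nu$. The three
quadratic forms here are real, and the last two are linearly independent.}
$$
p\xi+a\eta=\eta^2,\qquad b\xi+q\eta=\xi^2 .
$$
Thus the rows $(p,\ a-\eta)$ and $(b-\xi,\ q)$ both annihilate $(\xi,\eta)$,
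so that $pq=(a-\eta)(b-\xi)$. By (\ref{ass}), this is
$$
a\xi+b\eta=\xi\eta-1 .
$$
Since $\la X,\cdot\ra=\eta\,dx+\xi\,dy$, the three displayed equalities are
the $xx$, $yy$ and $xy$ components of the identity
\begin{equation}
C(X,U,V)=\la X,U\ra\la X,V\ra-\la U,V\ra\qquad\mbox{for all } U,V.
\label{key}
\end{equation}
Let $X_1,X_2,X_3$ be the fields so normalized in the three directions of
the web.

\medskip

{\it 2. Symmetry of $C$.} By (\ref{key}), the equality
$C(X_i,X_j,\cdot)=C(X_j,X_i,\cdot)$ reads
$(1+\la X_i,X_j\ra)(X_i-X_j)=0$. Therefore
\begin{equation}
\la X_i,X_j\ra=-1\qquad (i\ne j), \label{orth}
\end{equation}
and $X_i-X_j$ is orthogonal to the third vector $X_k$. Being nonzero, it
cannot also be orthogonal to $X_i$. This means that $1+\la X_i,X_i\ra\ne0$.

\medskip

{\it 3. Symmetry of $\nabla C$.} Let $X$ be one of the $X_i$. Differentiate
(\ref{key}) along a vector $W$, keeping $U,V$ constant and denoting the
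derivative by a prime:
$$
C'(X,U,V)+C(X',U,V)=\la X',U\ra\la X,V\ra+\la X,U\ra\la X',V\ra .
$$
Now put $U=X$. By (\ref{key}), the second term on the left becomes
$\la X',X\ra\la X,V\ra-\la X',V\ra$, and we are left with
$$
(1+\la X,X\ra)\,\la\nabla_WX,V\ra=d^4f(W,X,X,V).
$$
So $\la\nabla_WX,V\ra$ is symmetric in $V$ and $W$, that is, the 1-form
$\la X,\cdot\ra$ is closed.

\medskip

Write $\la X_i,\cdot\ra=d\varphi_i$. By (\ref{orth}), the functions
$$
v_1=\varphi_2-\varphi_3,\qquad v_2=\varphi_3-\varphi_1,\qquad
v_3=\varphi_1-\varphi_2
$$
are constant along $X_1$, $X_2$, $X_3$ respectively. Their differentials are
nonzero, and their sum is zero. Hence $v_1,v_2$ are local coordinates in
which the web consists of the lines $v_1={\rm const}$, $v_2={\rm const}$ and
$v_1+v_2={\rm const}$. \hfill$\Box$

\bigskip

{\bf Remark.} Nothing was assumed beyond the distinctness of the three
directions. In particular, they may be asymptotic, which happens where
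$pq=0$. If two of the directions are complex conjugate, or if the surface is
holomorphic, the same proof gives complex-valued first integrals with
$v_1+v_2+v_3=0$.

\medskip

{\bf Remark.} The functions $\varphi_i$ themselves are known. The components
$\eta,\xi$ of $d\varphi_i$ are eigenvalues of the Lax matrices of \cite{FM},
and the $\varphi_i$ are the restrictions to $u^0={\rm const}$ of Dubrovin's
canonical coordinates. The use of their differences as first integrals comes
from \cite{FM,Ag}. Step 3 is a version of the familiar device of
differentiating an eigenvalue equation and pairing the result with the
eigenvector; compare \cite[sect.~3]{Dub93}. On a convex surface the
characteristic directions are the critical points of $C$ on the unit circle,
whose use in the study of cubic forms goes back to Ejiri \cite{Ej}; see also
\cite{Op}. The simplification offered here is that (\ref{key}) can be read
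off directly from the equation (\ref{char}) of the web, and that it alone
yields the first integrals.

\medskip

{\bf Example.} Take the solution $f=\frac{x^3}{6y}+\frac{y^4}{24}$ listed in
\cite{Fer04}. The equations of step 1 become
$$
\xi=y\eta^2+\frac{x\eta}{y},\qquad y^2\eta^3+2x\eta^2=y,
$$
and have three real solutions in the region $y>0$, $32x^3>27y^5$. The cubic
equation says that $\eta$ is a critical point of
$$
\Phi=x\eta+\frac{y}{2\eta}+\frac{y^2\eta^2}{4},
$$
and at such a point $\Phi_x=\eta$ and $\Phi_y=\xi$. So the $\varphi_i$ are
the three critical values of $\Phi$, and the web is formed by the level
curves of their differences.

\section{Generalization to metrics of constant curvature}

It is remarked in \cite{Fer04} that the formula for the connection form also
gives hexagonality when the Gaussian curvature $K$ of the metric is
constant. Our argument covers this case too.

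\begin{theorem}
If the centroaffine metric of a surface has constant curvature, then its
characteristic 3-web is hexagonal.
\end{theorem}

\centerline{\bf Proof:}

\medskip

Replace $\partial_x,\partial_y$ by null vector fields $e_1,e_2$ with
$\la e_1,e_2\ra=1$, and let $p,a,b,q$ be the components of $C$ in this
frame. The web is still given by (\ref{char}). Since
$R^s_{ijk}=K(g_{ij}\delta^s_k-g_{ik}\delta^s_j)$, equation (\ref{gauss})
becomes $pq-ab=\kappa$, where $\kappa=1+K$ is constant. For the
characteristic directions with $\mu\neq0$, the computations of steps 1--3
give, in turn,
\begin{gather*}
C(X_i,U,V)=\la X_i,U\ra\la X_i,V\ra-\kappa\la U,V\ra,\\
\la X_i,X_j\ra=-\kappa\qquad(i\ne j),\\
(\kappa+\la X_i,X_i\ra)\,\la\nabla_WX_i,V\ra=(\nabla_WC)(X_i,X_i,V).
\end{gather*}
The last expression is symmetric in $V,W$ by (\ref{codazzi}). If
$\kappa\ne0$, then $\mu\ne0$ in all three directions and we conclude as
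before.

If $\kappa=0$, the matrix with rows $(p,a)$ and $(b,q)$ has rank one; it is
nonzero because the web exists. Its kernel is a characteristic direction
$Z$, and $C(Z,\cdot,\cdot)=\nu M$ for some $\nu$. The other two directions
have $\mu\neq0$ and give fields $X_1,X_2$. These are independent and
orthogonal, hence not null, so $\la X_i,\cdot\ra=d\varphi_i$ by the last
displayed equation. Computing $C(X_i,Z,\cdot)$ in two ways gives
$\la X_1,Z\ra=\nu=\la X_2,Z\ra$. In the coordinates $\varphi_1,\varphi_2$
the web therefore consists of the level lines of $\varphi_2$, $\varphi_1$
and $\varphi_1-\varphi_2$. \hfill$\Box$

\end{document}
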